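\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Stable solitary waves for the Klein--Gordon--Zakharov system in two and three dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
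{\bf Abstract.}
In two and three dimensions, the standing ground states of the Klein--Gordon--Zakharov system are known to be unstable at every frequency. We prove that the system nevertheless has orbitally stable solitary waves, which move. Let $\alpha$ be the sound speed. In the plane, for every $0<\alpha<1$ and every speed in $[\alpha^2,\alpha)$ outside a discrete set, the set of ground states is stable above a threshold frequency, and the ground states are unstable below it. The bound $\alpha^2$ is sharp as $\alpha\to0$. In three dimensions we obtain stable sets of ground states, including real-valued waves of zero charge, when $\alpha$ is close to $1$. These results follow from a stability criterion that assumes neither uniqueness nor nondegeneracy of ground states.

\medskip
{\it Mathematics Subject Classification} (2020): 35L70; 35B35; 35A15; 35C08.

{\it Key words and phrases}: Klein--Gordon--Zakharov system, ground state, traveling waves, orbital stability, subanalytic sets.
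\end{quote}

\section{Introduction}

This paper concerns the existence and stability of solitary waves for the Klein--Gordon--Zakharov system
\begin{equation}\label{KGZ}
\begin{cases}
\partial_t^2u-\Delta u+u=-nu,& t\in\R,\ x\in\R^d,\\
\alpha^{-2}\partial_t^2n-\Delta n=\Delta|u|^2,& t\in\R,\ x\in\R^d,
\end{cases}
\end{equation}
where $d\in\{2,3\}$, $u$ is complex-valued, $n$ is real-valued, and $\alpha>0$ is a constant. It is a scalar model for the coupling of Langmuir waves and ion sound waves in a plasma (see \cite{MN}). The unknowns describe the electric field and the fluctuation of the ion density. The constant $\alpha$ is the ratio of the two propagation speeds, and the physical case is $\alpha<1$.

Set $v:=\partial_tu$, $w:=n+i(\alpha|\nabla|)^{-1}\partial_tn$ and $U:=(u,v,w)$. The energy space is
\[
X:=H^1(\R^d;\C)\times L^2(\R^d;\C)\times L^2(\R^d;\C).
\]
All function spaces are regarded as real spaces, $\langle\cdot,\cdot\rangle$ is the real $L^2$ pairing, and the Fourier transform is unitary. The energy, charge and momentum are
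\begin{align*}
E(U)&:=\|v\|_{L^2}^2+\|u\|_{H^1}^2+\tfrac12\|w\|_{L^2}^2+N(U),
\qquad N(U):=\int(\re w)|u|^2dx,\\
I_0(U)&:=2\im\int\overline uv\,dx,\\
I_j(U)&:=-2\re\int\overline v\,\partial_ju\,dx+\frac1{2\alpha}\int\frac{\xi_j}{|\xi|}|\widehat w|^2d\xi\qquad(1\le j\le d).
\end{align*}
We write $I:=(I_0,\dots,I_d)$. Then (\ref{KGZ}) takes the form
\begin{equation}\label{Ham}
\partial_tU=\cJ E'(U),\qquad
\cJ(f_1,f_2,f_3):=\left(\tfrac12f_2,-\tfrac12f_1,-i\alpha|\nabla|f_3\right).
\end{equation}
Throughout, a \emph{solution} is a continuous $X$-valued solution of (\ref{Ham}) on an interval, along which $E$ and $I$ are constant. We recall the local theory.

\begin{theorem}[Local well-posedness, \cite{OTT}; see also \cite{OT}]\label{LWP}
Let $d=2$, or let $d=3$ and $\alpha\ne1$. Then {\rm(\ref{Ham})} is locally well-posed in $X$, and a solution that stays bounded in $X$ is global.
\end{theorem}

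\begin{remark}
For $d=2$ and any $\alpha$, this is a direct contraction argument, because the Strichartz estimates control $u$ in $L^6_{t,\rm loc}L^\infty_x$. The conservation laws follow by the usual regularization. We use Theorem \ref{LWP} only to conclude that solutions near a stable set are global. When $(d,\alpha)=(3,1)$, our stability results hold for as long as the solution exists.
\end{remark}

For $y=(y_0,y')\in(\R/2\pi\mathbb Z)\times\R^d$, let
\[
\Lambda(y)U:=(e^{iy_0}u,e^{iy_0}v,w)(\cdot-y'),\qquad
\Gamma_j:=\partial_{y_j}\Lambda(y)|_{y=0}.
\]
A calculation gives $\cJ I_j'(U)=\Gamma_jU$. A \emph{solitary wave} with parameter $z=(\omega,\bc)\in\R\times\R^d$ is a nonzero solution of the form $\Lambda(tz)\Phi$. Its profile $\Phi$ is a critical point of the action
\[
S_z:=E-z\cdot I=L_z+N,
\]
where $L_z$ denotes the quadratic part.

In one dimension the solitary waves are explicit, and some of them are stable \cite{Chen}. For $d=2,3$, Ohta and Todorova \cite{OT} proved that the standing ground states ($\bc=0$, $\alpha\neq1$) are strongly unstable for every $|\omega|<1$; see also \cite{GGZ}. Guo, Nakanishi and Wang \cite{GNW} described the radial dynamics in $\R^3$ below the energy of the static ground state, where no solitary wave occurs. As far as we know, it has remained open whether (\ref{KGZ}) has any stable solitary wave when $d\ge2$. The results for $\bc=0$ do not decide this, because (\ref{KGZ}) is not Lorentz invariant, even for $\alpha=1$. We show that stable waves exist.

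Put $c:=|\bc|$, $c_*:=\min\{1,\alpha\}$ and
\[
\Omega:=\{(\omega,\bc)\mid c<c_*,\ \omega^2+c^2<1\}.
\]
For $z\in\Omega$ we define
\begin{equation}\label{mu}
\mu(z):=\inf_{N(U)<0}\ \max_{\tau>0}S_z(\tau U)=\inf_{N(U)<0}\frac{4L_z(U)^3}{27N(U)^2}
\end{equation}
and
\[
\cG_z:=\{\Phi\in X\mid L_z(\Phi)=3\mu(z),\ N(\Phi)=-2\mu(z)\}.
\]
Thus $\mu(z)$ is the infimum of $S_z$ on the Nehari manifold $\{U\neq0\mid 2L_z(U)+3N(U)=0\}$, and $\cG_z$ is the set of minimizers. Its elements are called \emph{ground states}. By rotation invariance, $\mu$ depends only on $(\omega,c)$, and we also write $\mu(\omega,c)$.

\begin{definition}
The set $\cG_z$ is \emph{stable} if for each $\epsilon>0$ there is $\delta>0$ such that every solution with $\dist_X(U(0),\cG_z)<\delta$ satisfies $\dist_X(U(t),\cG_z)<\epsilon$ on its whole interval of existence.

A ground state $\Phi$ is \emph{unstable} if there are $\epsilon>0$ and initial data arbitrarily close to $\Phi$ for which no solution stays within distance $\epsilon$ of the orbit $\{\Lambda(y)\Phi\}_y$ for all $t\ge0$.
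\end{definition}

We now state our results. The first two hold for every $\alpha>0$.

\begin{theorem}[Ground states]\label{T1}
Let $d\in\{2,3\}$ and $\alpha>0$.
\begin{itemize}
\item[\rm(i)] For $z\in\Omega$, the set $\cG_z$ is nonempty and consists of the nonzero critical points of $S_z$ with least action.
\item[\rm(ii)] There is a set $Z\subset(0,c_*)$ with no accumulation point in $[0,c_*)$ such that $\mu$ is real analytic at every $z\in\Omega$ with $c\in(0,c_*)\setminus Z$.
\item[\rm(iii)] There is $\epsilon_0>0$, independent of $\alpha$, such that if $z\in\Omega$ and $0<c\le\epsilon_0\alpha$, then $c\notin Z$ and $\cG_z$ is a single orbit of $\Lambda$.
\end{itemize}
\end{theorem}

The set $Z$ is specified in Definition \ref{reg}. For $c\in(0,c_*)\setminus Z$ we put
\[
D(\omega,c):=(\partial_\omega\partial_c\mu)^2-\partial_\omega^2\mu\,\partial_c^2\mu .
\]

\begin{theorem}[Stability criterion]\label{T2}
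Let $d\in\{2,3\}$, $\alpha>0$, $z\in\Omega$ and $c\in(0,c_*)\setminus Z$.
\begin{itemize}
\item[\rm(i)] If $D(\omega,c)>0$, then $\cG_z$ is stable.
\item[\rm(ii)] If $D(\omega,c)<0$, then every $\Phi\in\cG_z$ is unstable.
\end{itemize}
\end{theorem}

The next two theorems show that case (i) occurs.

\begin{theorem}[Stable waves in two dimensions]\label{T3}
Let $d=2$ and $0<\alpha\le1$.
\begin{itemize}
\item[\rm(i)] Let $c\in(0,\alpha)\setminus Z$ satisfy $c\ge\alpha^2$ or $c>\sqrt3-1$. Then there is $\omega_c\in[0,\sqrt{1-c^2})$ such that $\cG_z$ is stable for $\omega_c<|\omega|<\sqrt{1-c^2}$, and all its elements are unstable for $|\omega|<\omega_c$.
\item[\rm(ii)] Let $0<\ell<1$. If $\alpha$ is small enough, depending on $\ell$, then every ground state with $0<c\le\ell\alpha^2$ is unstable.
\end{itemize}
\end{theorem}

\begin{theorem}[Stable waves for nearly equal propagation speeds]\label{T4}
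Let $d\in\{2,3\}$ and $0.997\le\alpha\le1.01$. Then there are $\omega_0>0$ and a nonempty open interval of speeds $c$ on which $\cG_z$ is stable for all $|\omega|<\omega_0$. If $\alpha=1$, such intervals exist arbitrarily close to $c=1$.
\end{theorem}

\begin{remark}
If $d=2$ and $\alpha$ is small, Theorems \ref{T1} (iii) and \ref{T3} give orbital stability of an individual solitary wave at every speed $c\in[\alpha^2,\epsilon_0\alpha]$, with no exceptional speeds.
\end{remark}

\begin{remark}
For $\omega=0$, the component $u$ of a ground state is positive up to a constant phase (Proposition \ref{red} and Lemma \ref{decay}). Hence Theorem \ref{T4} also applies to (\ref{KGZ}) with real-valued $u$. These waves have zero charge and are stabilized by their momentum alone.
\end{remark}

\begin{remark}
The range of $\alpha$ in Theorem \ref{T4} is not optimized. We do not determine the sign of $D$ in three dimensions for other $\alpha$, in particular for small $\alpha$. We also do not treat the cases $c\in Z$ and $D=0$.
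\end{remark}

Theorem \ref{T2} is the conclusion predicted by the theory of Grillakis, Shatah and Strauss \cite{GSS}. That theory assumes a smooth family of waves and knowledge of the kernel of the linearized operator, and we have neither at general speeds. Instead, we use a phase shift and an anisotropic scaling to make the dependence of $\mu$ on $\omega$ explicit. One unknown function of $c$ remains, namely the best constant in a nonlocal Sobolev inequality. An analytic Lyapunov--Schmidt reduction, of the kind used in \cite{Simon, BT}, shows that the maximizers lie on analytic branches except at isolated speeds. Convexity and radial test functions then give enough information on the best constant to find the sign of $D$.

Several other ingredients come from earlier work. The proof of stability by invariant sets at neighboring parameters is due to Shatah \cite{Shatah}, and to Colin and Ohta \cite{CO} for two-parameter families. We use it in the form given by Hirayama and Ikeda \cite{HI} for a system of Schr\"odinger equations, in which a cubic potential energy is trapped between two levels. The Lyapunov functional in the instability proof follows \cite{SS, GR}. The reduced stationary equation is of Davey--Stewartson type, for which ground states were constructed in \cite{Cip}. For moving ground states in other models without boost invariance, see \cite{FJL, FHI}.

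\section{Properties of the stationary problem}

After a rotation we may take $\bc=(c,0,\dots,0)$. We write $x=(x_1,x')$ and use the notation
\[
\gamma:=(1-c^2)^{-1/2},\quad \lambda:=1-\gamma^2\omega^2,\quad s:=\gamma^2c^2,\quad
\kappa:=1-\alpha^{-2},\quad p:=\frac{\xi_1^2}{|\xi|^2}.
\]
We also set $T:=i\omega-\bc\cdot\nabla$ and $\beta(\xi):=1-\bc\cdot\xi/(\alpha|\xi|)$.

\begin{lemma}[Coercivity]\label{coer}
For $z\in\Omega$, $L_z^{1/2}$ is an equivalent Hilbert norm on $X$. Moreover $\mu(z)>0$, and
\begin{equation}\label{sharp}
27\mu(z)N(U)^2\le4L_z(U)^3\qquad(U\in X).
\end{equation}
In particular,
\begin{equation}\label{barrier}
N(U)=-2\mu(z)\quad\Longrightarrow\quad S_z(U)\ge\mu(z).
\end{equation}
\end{lemma}

\begin{proof}
Completing the square gives
\begin{equation}\label{square}
L_z(U)=\|v-Tu\|_{L^2}^2+A(u)+B(w),\qquad B(w):=\frac12\int\beta|\widehat w|^2d\xi,
\end{equation}
where $A$ is the quadratic form with symbol
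\[
|\xi|^2+1-(\omega-c\xi_1)^2=\gamma^{-2}(\xi_1+\gamma^2\omega c)^2+|\xi'|^2+\lambda .
\]
On $\Omega$ we have $\lambda>0$ and $\beta\ge1-c/\alpha>0$, which proves the first claim. Since $|N(U)|\le\|w\|_{L^2}\|u\|_{L^4}^2\le C\|U\|_X^3$, we get $\mu(z)>0$. Inequality (\ref{sharp}) follows from (\ref{mu}) and $N(-U)=-N(U)$. If $N(U)=-2\mu(z)$, it gives $L_z(U)\ge3\mu(z)$, and hence (\ref{barrier}).
\end{proof}

For $|c|<c_*$ we introduce the symbol
\begin{equation}\label{b}
b_c(\xi):=\frac{\gamma^2\xi_1^2+|\xi'|^2}{\gamma^2(1-c^2/\alpha^2)\xi_1^2+|\xi'|^2}
=1+\frac{sp}{\alpha^2(1+\kappa sp)}
\end{equation}
and the quantities
\[
J_c(\phi):=\frac1{\|\phi\|_{H^1}^4}\int b_c\,\bigl|\widehat{|\phi|^2}\bigr|^2d\xi,\qquad
F(c):=\sup_{\phi\in H^1\setminus\{0\}}J_c(\phi).
\]
Since $1+\kappa s=\gamma^2(1-c^2/\alpha^2)>0$, the map $c\mapsto b_c\in L^\infty$ is real analytic. It is pointwise nondecreasing for $c\ge0$. Also
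\begin{equation}\label{cont}
|J_c(\phi)-J_{\tilde c}(\phi)|\le F(0)\|b_c-b_{\tilde c}\|_{L^\infty}.
\end{equation}
Hence $F$ is continuous and nondecreasing on $[0,c_*)$.

\begin{proposition}[Reduction to a scalar problem]\label{red}
For $z\in\Omega$,
\begin{equation}\label{formula}
\mu(\omega,c)=\frac{\lambda^{2-d/2}}{2\gamma F(c)}.
\end{equation}
The elements of $\cG_z$ are critical points of $S_z$. They are exactly the triples given by
\begin{equation}\label{profile}
u(x)=\sqrt\lambda\,e^{-i\gamma^2\omega cx_1}\phi(\sqrt\lambda\,\gamma x_1,\sqrt\lambda\,x'),\qquad
v=Tu,\qquad \widehat w=-\beta^{-1}\widehat{|u|^2},
\end{equation}
where $\phi$ is a maximizer of $J_c$ with $\|\phi\|_{H^1}^2=1/F(c)$.
\end{proposition}

\begin{proof}
Since $|\widehat{|u|^2}|$ is even,
\[
M(u):=\int\beta^{-1}\bigl|\widehat{|u|^2}\bigr|^2d\xi
=\int\frac{|\xi|^2}{|\xi|^2-c^2\xi_1^2/\alpha^2}\bigl|\widehat{|u|^2}\bigr|^2d\xi .
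\]
The Cauchy--Schwarz inequality gives $N(U)^2\le2B(w)M(u)$, with equality when $\widehat w$ is a negative multiple of $\beta^{-1}\widehat{|u|^2}$. The function $B\mapsto(A+B)^3/B$ is smallest at $B=A/2$. Minimizing in (\ref{mu}) over $v$ and $w$, we therefore obtain
\[
\mu(z)=\inf_{u\ne0}\frac{A(u)^2}{2M(u)}.
\]
If $u$ and an arbitrary $\phi\ne0$ are related as in (\ref{profile}), then
\[
A(u)=\gamma^{-1}\lambda^{2-d/2}\|\phi\|_{H^1}^2,\qquad
M(u)=\gamma^{-1}\lambda^{2-d/2}J_c(\phi)\|\phi\|_{H^1}^4 .
\]
This proves (\ref{formula}).

An element $\Phi\in\cG_z$ minimizes $L_z^3/N^2$. Thus $3L_z'/L_z-2N'/N=0$ at $\Phi$, which is $S_z'(\Phi)=0$. The last two components of this equation are the formulas for $v$ and $w$ in (\ref{profile}). For a triple satisfying those formulas, $L_z=A+M/2$ and $N=-M$. It belongs to $\cG_z$ if and only if $A=M=2\mu(z)$, and this is the stated condition on $\phi$.
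\end{proof}

\begin{lemma}[Regularity and decay]\label{decay}
A maximizer $\phi$ of $J_c$ is smooth and decays exponentially together with all its derivatives. It is a constant multiple of a positive function.
\end{lemma}

\begin{proof}
The Euler--Lagrange equation is $(1-\Delta)\phi=V\phi$, where $V\in L^2$ is real and $\widehat V$ is a multiple of $b_c\widehat{|\phi|^2}$. From $V\phi\in L^{3/2}$ we get $\phi\in W^{2,3/2}$, so $\phi\in L^r$ for $2\le r<\infty$. Then $\phi\in W^{2,7/4}\subset L^\infty$, and hence $\phi\in H^2$. For $k\ge2$, the space $H^k$ is an algebra on which the multiplier $b_c$ is bounded. By induction, $\phi,V\in H^k$ for every $k$.

In particular $V(x)\to0$ as $|x|\to\infty$. The comparison principle gives exponential decay of $\phi$, and interior estimates give that of its derivatives. Finally, $|\phi|$ is also a maximizer, so it is positive by the strong maximum principle. The equality $\|\nabla|\phi|\|_{L^2}=\|\nabla\phi\|_{L^2}$ then forces $\phi$ to have constant phase.
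\end{proof}

Let $R$ be the positive radial $H^1$ solution of $(1-\Delta)R=R^3$. We use the following classical facts \cite{Kwong, Wein}. The maximizers of $J_0$ are the nonzero multiples of the translates of $R$. On real functions, the kernel of $1-\Delta-3R^2$ is spanned by $\partial_1R,\dots,\partial_dR$, and that of $1-\Delta-R^2$ is spanned by $R$.

Let $\overline b_c$ be the average of $b_c$ over the unit sphere. Testing $J_c$ with $R$ and using $b_c\le(1-c^2/\alpha^2)^{-1}$, we obtain
\begin{equation}\label{bounds}
\overline b_c\le\frac{F(c)}{F(0)}\le\frac1{1-c^2/\alpha^2}.
\end{equation}

\section{Existence of ground states and dependence on the speed}

\begin{proposition}[Compactness]\label{comp}
Let $z\in\Omega$, $L_z(U_k)\to3\mu(z)$ and $N(U_k)\to-2\mu(z)$. Then a subsequence of suitable translates of $U_k$ converges in $X$ to an element of $\cG_z$.
\end{proposition}

\begin{proof}
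{\bf Step 1.} The sequence is bounded by Lemma \ref{coer}. Since $N(U_k)\not\to0$, we have $\liminf\|u_k\|_{L^4}>0$. By Lieb's lemma \cite{Lieb}, a bounded sequence in $H^1$ with this property has a nonzero weak limit, after translations and passage to a subsequence. So we may assume $U_k\rightharpoonup U\ne0$ in $X$.

\smallskip\noindent
{\bf Step 2.} Weak convergence gives $L_z(U_k)=L_z(U)+L_z(U_k-U)+o(1)$. With $r_k:=u_k-u$, the difference $N(U_k)-N(U)-N(U_k-U)$ equals
\[
\int\re(w_k-w)|u|^2dx+\int(\re w)|r_k|^2dx+2\int(\re w_k)\re(\overline ur_k)\,dx .
\]
The sequence $r_k$ is bounded in $L^4$ and tends to $0$ in $L^4_{\rm loc}$. Hence $|r_k|^2\rightharpoonup0$ and $\overline ur_k\to0$ in $L^2$, and all three integrals tend to $0$.

\smallskip\noindent
{\bf Step 3.} Put $\theta:=L_z(U)/(3\mu(z))\in(0,1]$. Applying (\ref{sharp}) to $U$ and to $U_k-U$, we find $1\le\theta^{3/2}+(1-\theta)^{3/2}$. Thus $\theta=1$, so $U_k\to U$ in $X$ and $U\in\cG_z$.
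\end{proof}

\begin{corollary}\label{comp2}
Suppose $\|\phi_k\|_{H^1}=1$ and $J_c(\phi_k)\to F(c)$. Then a subsequence of suitable translates of $\phi_k$ converges in $H^1$ to a maximizer of $J_c$.
\end{corollary}

\begin{proof}
Take $\omega=0$, define $u_k$ from $\phi_k$ by (\ref{profile}), and choose $v_k,w_k$ optimally as in the proof of Proposition \ref{red}. Multiply the triple by the positive constant that makes $N=-2\mu(z)$. The resulting sequence satisfies the hypotheses of Proposition \ref{comp}, and the first component of its limit is nonzero.
\end{proof}

\begin{definition}\label{reg}
A speed $c_0\in(0,c_*)$ is \emph{regular} if, for every maximizer $\phi$ of $J_{c_0}$, there is a real analytic curve $c\mapsto\phi_c\in H^1$, defined near $c_0$, such that $\phi_{c_0}=\phi$ and $\phi_c$ maximizes $J_c$. We let $Z$ be the set of speeds in $(0,c_*)$ that are not regular.
\end{definition}

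To show that $Z$ is discrete, we use globally subanalytic sets. This class contains the semialgebraic sets and the graphs, over compact boxes, of functions analytic near those boxes. It is closed under finite unions, complements, products and projections.

\begin{lemma}[Analytic cell decomposition, see \cite{DM}]\label{cell}
Every globally subanalytic set $Y\subset\R\times\R^k$ is a finite union of analytic cells. Consequently, for all but finitely many $c_0$, each point $(c_0,a_0)\in Y$ lies on the graph of an analytic map $c\mapsto a(c)$, defined near $c_0$, whose graph is contained in $Y$.
\end{lemma}

Here a cell in $\R$ is a point or an open interval. A cell in $\R^{j+1}$ is the graph of an analytic function over a cell in $\R^j$, or the band between two such graphs, where the bounds $\pm\infty$ are allowed. The second assertion follows by discarding the cells whose first coordinate is constant and choosing the coordinates of $a(c)$ one at a time.

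\begin{proposition}\label{disc}
The set $Z$ has no accumulation point in $[0,c_*)$.
\end{proposition}

\begin{proof}
Fix $c_0\in[0,c_*)$.

\smallskip\noindent
{\bf Step 1.} We reduce the problem to finite dimensions near a maximizer $\phi_0$ of $J_{c_0}$ with $\|\phi_0\|_{H^1}=1$. The function $(c,\phi)\mapsto J_c(\phi)$ is real analytic for $\phi\neq0$. Let $\mathcal B$ be the multiplier with symbol $b_{c_0}$. The Hessian at $\phi_0$ of the integral in the definition of $J_{c_0}$ is the form
\[
f\mapsto4\langle\mathcal B|\phi_0|^2,|f|^2\rangle
+8\langle\mathcal B\re(\overline{\phi_0}f),\re(\overline{\phi_0}f)\rangle .
\]
As in Step 2 of the proof of Proposition \ref{comp}, it tends to $0$ along weakly null sequences in $H^1$, so it defines a compact operator. Therefore the Hessian of $J_{c_0}$ at $\phi_0$, as a self-adjoint operator on $H^1$, is $-4F(c_0)$ times the identity plus a compact operator. Its kernel $X_0$ has finite dimension, and it is invertible on the orthogonal complement $X_1$.

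Let $\Pi$ be the orthogonal projection onto $X_1$. By the analytic implicit function theorem \cite{BT}, the equation
\begin{equation}\label{LS}
\Pi\nabla J_c(\phi_0+a+f)=0,\qquad a\in X_0,\ f\in X_1,
\end{equation}
has a unique small solution $f=f(c,a)$, analytic near a compact box $[c_0-r,c_0+r]\times K$, where $K\subset X_0$ is a cube centered at $0$. Set
\[
j(c,a):=J_c(\phi_0+a+f(c,a))\le F(c).
\]
After decreasing $r$, there is an open neighborhood $O$ of $\phi_0$ such that, for $|c-c_0|\le r$, every maximizer of $J_c$ in $O$ has the form $\phi_0+a+f(c,a)$ with $a\in K$.

\smallskip\noindent
{\bf Step 2.} By Corollary \ref{comp2}, the normalized maximizers of $J_{c_0}$ form a compact set modulo translations. They are therefore covered by the translates of finitely many such neighborhoods $O_1,\dots,O_m$, with associated functions $j_i$ and cubes $K_i$. If $c_k\to c_0$, normalized maximizers of $J_{c_k}$ form a maximizing sequence for $J_{c_0}$, by (\ref{cont}). Corollary \ref{comp2} thus gives $r>0$ such that the same translates cover all normalized maximizers of $J_c$ for $|c-c_0|\le r$. For these $c$,
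\[
F(c)=\max_{1\le i\le m}\ \max_{a\in K_i}j_i(c,a).
\]

\smallskip\noindent
{\bf Step 3.} The sets
\[
Y_i:=\{(c,a)\in[c_0-r,c_0+r]\times K_i\mid j_i(c,a)\ge j_l(c,\tilde a)\text{ for all }l\text{ and all }\tilde a\in K_l\}
\]
are globally subanalytic. By Step 2, each point of $Y_i$ gives a maximizer, and every maximizer arises in this way up to a translation and a constant factor. Lemma \ref{cell} shows that $Z\cap[c_0-r,c_0+r]$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Normalize a minimizing sequence in (\ref{mu}) by $N=-2\mu(z)$. Proposition \ref{comp} gives $\cG_z\ne\emptyset$, and its elements are critical points by Proposition \ref{red}. Any nonzero critical point satisfies $2L_z+3N=0$. Hence its action equals $4L_z^3/(27N^2)\ge\mu(z)$, with equality exactly on $\cG_z$.

(ii) Near a regular speed, $F(c)=J_c(\phi_c)$ is analytic. The claim follows from (\ref{formula}) and Proposition \ref{disc}.

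(iii) We repeat Step 1 above at $\phi_0=R/\|R\|_{H^1}$, taking as parameter a real symbol $b\in L^\infty$ close to $1$ in place of $c$. Denote the corresponding quotient by $J^b$. The facts recalled in Section 2, together with $(1-\Delta-3R^2)R=-2R^3$, give
\[
X_0=\operatorname{span}_\R\{R,iR,\partial_1R,\dots,\partial_dR\}.
\]
This is the tangent space to the orbit of $\phi_0$ under translations and multiplication by nonzero complex numbers.

By Corollary \ref{comp2} with $c=0$, the normalized maximizers of $J^b$ approach this orbit as $\|b-1\|_{L^\infty}\to0$. So each of them can be moved by these symmetries to the form $\phi_0+f$ with $f\in X_1$ small. Then $f$ is the unique small solution of (\ref{LS}) with $a=0$, which depends analytically on $b$. Finally, $c\le\epsilon_0\alpha$ implies $\|b_c-1\|_{L^\infty}\le\epsilon_0^2/(1-\epsilon_0^2)$. For small $\epsilon_0$ such speeds are therefore regular, and $\cG_z$ is one orbit by (\ref{profile}).
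\end{proof}

\begin{lemma}[Derivatives of the least action]\label{deriv}
Let $z\in\Omega$ and $c\in(0,c_*)\setminus Z$. Then
\begin{equation}\label{env}
\nabla_z\mu(z)=-I(\Phi)\qquad\text{for every }\Phi\in\cG_z,
\end{equation}
and $\nabla_z\mu(z)\ne0$. The Hessian $\mu''(z)$ in $z\in\R^{1+d}$ has a positive eigenvalue if $D>0$, and is negative definite if $D<0$.
\end{lemma}

\begin{proof}
By (\ref{mu}), $\mu(\tilde z)\le L_{\tilde z}(\Phi)^3/(27\mu(z)^2)$, with equality at $\tilde z=z$. The two sides thus have the same gradient at $z$, which is (\ref{env}). Formula (\ref{formula}) and $F'\ge0$ give $\partial_c\mu<0$ and $\partial_\omega^2\mu<0$. The matrix $\mu''(z)$ is the direct sum of the Hessian in $(\omega,c)$, whose determinant is $-D$, and $c^{-1}\partial_c\mu$ times the identity of size $d-1$. The remaining claims follow.
\end{proof}

\section{Proof of the stability and instability results}

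\subsection{Proof of stability}

\begin{proof}[Proof of Theorem \ref{T2} {\rm(i)}]
By Lemma \ref{deriv} we can choose $e\in\R^{1+d}$ with $e\cdot\mu''(z)e>0$ and $e\cdot\nabla\mu(z)>0$. Put $z_\pm:=z\pm\tau e$ for small $\tau>0$. Then $\mu(z_-)<\mu(z)<\mu(z_+)$. By (\ref{env}) and Taylor's formula, every $\Phi\in\cG_z$ satisfies
\[
S_{z_\pm}(\Phi)=\mu(z)\pm\tau e\cdot\nabla\mu(z)<\mu(z_\pm).
\]
The set $\cG_z$ is bounded, and $S_{z_\pm}$ and $N$ are Lipschitz on bounded sets. So there is $\delta(\tau)>0$ such that $\dist_X(U,\cG_z)<\delta(\tau)$ implies
\begin{equation}\label{trap}
S_{z_\pm}(U)<\mu(z_\pm),\qquad -2\mu(z_+)<N(U)<-2\mu(z_-).
\end{equation}
The conditions on $S_{z_\pm}$ are preserved along solutions. By (\ref{barrier}), they prevent $N(U(t))$ from taking the values $-2\mu(z_\pm)$. By continuity, all of (\ref{trap}) is preserved.

Now let $U_k$ be solutions with $\dist_X(U_k(0),\cG_z)\to0$, and let $t_k$ be any times in their intervals of existence. Since $\tau$ is arbitrarily small, $N(U_k(t_k))\to-2\mu(z)$. Conservation gives $S_z(U_k(t_k))\to\mu(z)$, and hence $L_z(U_k(t_k))\to3\mu(z)$. Proposition \ref{comp}, applied to arbitrary subsequences, yields $\dist_X(U_k(t_k),\cG_z)\to0$. This proves stability.
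\end{proof}

\subsection{Proof of instability}

\begin{proof}[Proof of Theorem \ref{T2} {\rm(ii)}]
Fix $\Phi\in\cG_z$, and write $S=S_z$ and $\mu=\mu(z)$. By (\ref{profile}) and Lemma \ref{decay}, the components of $\Phi$ belong to every $H^k$.

\smallskip\noindent
{\bf Step 1.} We find $\Psi\in X$ such that
\begin{equation}\label{neg}
\langle I_j'(\Phi),\Psi\rangle=0\quad(0\le j\le d),\qquad
\langle S''(\Phi)\Psi,\Psi\rangle<0 .
\end{equation}
Take the curve $\phi_c$ of Definition \ref{reg} through the maximizer corresponding to $\Phi$. Normalize it, insert it in (\ref{profile}), and rotate. This gives ground states $\Phi_{\tilde z}\in\cG_{\tilde z}$ for $\tilde z$ near $z$, with $\Phi_z=\Phi$. By Lemma \ref{decay}, the maximizer lies in the domains in $H^1$ of the generators of dilations, rotations and multiplication by $e^{ikx_1}$. Hence $\tilde z\mapsto\Phi_{\tilde z}\in X$ is differentiable at $z$. Let $\Phi_j$ be its partial derivatives there.

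Differentiating $S_{\tilde z}'(\Phi_{\tilde z})=0$ and (\ref{env}) gives
\[
S''(\Phi)\Phi_j=I_j'(\Phi),\qquad \langle I_j'(\Phi),\Phi_k\rangle=-\mu''_{jk}.
\]
Define $q\in\R^{1+d}$ by $\mu''q=2I(\Phi)$, and put $\Psi:=\Phi+\sum_kq_k\Phi_k$. Since $\langle I_j'(\Phi),\Phi\rangle=2I_j(\Phi)$, the first condition in (\ref{neg}) holds. Since $\langle S''(\Phi)\Phi,\Phi\rangle=-6\mu$ and $\mu''$ is negative definite,
\[
\langle S''(\Phi)\Psi,\Psi\rangle=-6\mu+4q\cdot I(\Phi)-q\cdot\mu''q=-6\mu+q\cdot\mu''q<0 .
\]

The triples with Fourier transform in $C_c^\infty(\R^d\setminus\{0\})$ form a dense subspace of $X$, on which $\cJ$ is bijective. A dense subspace meets a closed subspace of finite codimension densely. So we may keep (\ref{neg}) and assume that $\Psi=\cJ\chi$ with $\chi$ in this subspace.

By (\ref{barrier}), the critical point $\Phi$ minimizes $S$ on the hypersurface $\{N=-2\mu\}$. Thus $S''(\Phi)\ge0$ on the kernel of $N'(\Phi)$, and
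\begin{equation}\label{trans}
\langle N'(\Phi),\Psi\rangle\ne0 .
\end{equation}

\smallskip\noindent
{\bf Step 2.} We construct a Lyapunov functional on the $\epsilon$-neighborhood $\mathcal U_\epsilon$ of the orbit of $\Phi$. The vectors $\Gamma_j\Phi$ are linearly independent, since otherwise $\widehat u$ would vanish off a hyperplane. For small $\epsilon$, the implicit function theorem gives a unique equivariant map $U\mapsto y(U)$ on $\mathcal U_\epsilon$ such that $\Lambda_U:=\Lambda(y(U))$ satisfies
\[
\langle U,\Lambda_U\Gamma_j\Phi\rangle=0\quad(0\le j\le d),\qquad \|U-\Lambda_U\Phi\|_X\le C\epsilon .
\]
The functional $H(U):=\langle U,\Lambda_U\chi\rangle$ is bounded on $\mathcal U_\epsilon$ and invariant under $\Lambda$. Differentiating it and the orthogonality conditions, we get
\[
H'(U)=\Lambda_U\Bigl(\chi+\sum_ja_j(U)\Gamma_j\Phi\Bigr),
\]
where the $a_j(U)$ are linear combinations, with bounded coefficients, of the numbers $\langle U,\Lambda_U\Gamma_k\chi\rangle$. These numbers are $O(\epsilon)$, because
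\[
\langle\Phi,\Gamma_k\chi\rangle=-\langle\cJ I_k'(\Phi),\chi\rangle=\langle I_k'(\Phi),\Psi\rangle=0 .
\]
Hence $\Psi_U:=\cJ H'(U)$ satisfies $\|\Psi_U-\Lambda_U\Psi\|_X\le C\epsilon$. The invariance of $H$ gives $\langle I_j'(U),\Psi_U\rangle=-\langle\Gamma_jU,H'(U)\rangle=0$.

A solution is of class $C^1$ with values in $(H^{-1})^3$, and $H$ is defined through pairings with functions belonging to every $H^k$. So the chain rule applies while the solution stays in $\mathcal U_\epsilon$, and
\begin{equation}\label{dH}
\frac d{dt}H(U)=-\langle E'(U),\Psi_U\rangle=-\langle S'(U),\Psi_U\rangle .
\end{equation}

\smallskip\noindent
{\bf Step 3.} By (\ref{neg}) and (\ref{trans}), we can choose first $\tau_0>0$ and then $\epsilon>0$ so that, for all $U\in\mathcal U_\epsilon$, the function $\tau\mapsto S(U+\tau\Psi_U)$ is concave on $[-\tau_0,\tau_0]$ and $N(U+\tau\Psi_U)+2\mu$ changes sign there. At a zero $\tau$ of the latter, (\ref{barrier}) gives
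\[
\mu\le S(U+\tau\Psi_U)\le S(U)+\tau_0|\langle S'(U),\Psi_U\rangle| .
\]
Take $U(0)=\theta\Phi$ with $\theta<1$ close to $1$. Then $S(U(0))=(3\theta^2-2\theta^3)\mu<\mu$. If the solution stayed in $\mathcal U_\epsilon$ for all $t\ge0$, the continuous function (\ref{dH}) would be bounded away from zero. This contradicts the boundedness of $H$.
\end{proof}

\subsection{The stability threshold for $d=2$}

In this subsection and the next we write
\[
h(c):=\mu(0,c)=\frac{\sqrt{1-c^2}}{2F(c)} .
\]
For $c\in(0,c_*)\setminus Z$ we also put
\[
\sigma(c):=(1-c^2)\frac{F'(c)}{F(c)}=\frac{2s}{c}\,\frac{\partial_sF}{F}\ge0,
\]
where in the last expression $F$ is regarded as a function of $s=c^2/(1-c^2)$.

If $\alpha\le1$, then $\kappa\le0$ and the symbol (\ref{b}) is convex in $s$. As a supremum of convex functions, $F$ is then convex in $s$.

\begin{proposition}\label{dich}
Let $d=2$, $0<\alpha\le1$ and $c\in(0,\alpha)\setminus Z$.
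\begin{itemize}
\item[\rm(i)] If $\sigma(c)>1$, there is $\omega_c\in[0,\sqrt{1-c^2})$ such that $D>0$ for $\omega_c<|\omega|<\sqrt{1-c^2}$ and $D<0$ for $|\omega|<\omega_c$.
\item[\rm(ii)] If $\sigma(c)\le1$, then $D<0$ for all $|\omega|<\sqrt{1-c^2}$.
\end{itemize}
\end{proposition}

\begin{proof}
By (\ref{formula}), $\mu=(1-c^2-\omega^2)g(c)$ with $g:=\gamma/(2F)$. Therefore
\[
D=4\omega^2(g')^2+2g\bigl\{(1-c^2-\omega^2)g''-4cg'-2g\bigr\},
\]
which is an affine function of $\omega^2$. Since $g'/g=\gamma^2(c-\sigma)$, its value at $\omega^2=1-c^2$ is
\[
4g^2\bigl\{\gamma^2(c-\sigma)^2-2c\gamma^2(c-\sigma)-1\bigr\}=4g^2\gamma^2(\sigma^2-1).
\]
This proves (i).

For (ii) it remains to show that $D(0,c)=2gh''(c)$ is negative. Write $c=\tanh\eta$, so that $s=\sinh^2\eta$ and $\sigma=\partial_\eta F/F$. Convexity in $s$ gives
\[
\partial_\eta^2F\ge2\cosh(2\eta)\,\partial_sF\ge2\sinh(2\eta)\,\partial_sF=2\partial_\eta F.
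\]
Since $0\le\sigma\le1$, we conclude that
\[
h''(c)=\frac{\gamma^3}{2F}\Bigl(2\sigma^2-\frac{\partial_\eta^2F}{F}-1\Bigr)
\le\frac{\gamma^3}{2F}(2\sigma^2-2\sigma-1)<0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) By Theorem \ref{T2} and Proposition \ref{dich}, it suffices to show that $\sigma(c)>1$. Convexity gives $s\,\partial_sF\ge F(c)-F(0)$. With (\ref{bounds}) this yields
\[
\sigma(c)\ge\frac2c\Bigl(1-\frac1{\overline b_c}\Bigr).
\]
Thus $\sigma(c)>1$ as soon as
\begin{equation}\label{goal}
\overline b_c-1>\frac c{2-c}.
\end{equation}
The average of $(1+\kappa sp)^{-1}$ over the circle is $1/r$, where $r:=\sqrt{1+\kappa s}\in(0,1]$. It follows that
\[
\overline b_c-1=\frac{s}{\alpha^2r(1+r)},\qquad r^2=\frac{1-c^2/\alpha^2}{1-c^2}.
\]
If $c\ge\alpha^2$, then $s/\alpha^2\ge c/(1-c^2)$ and $r^2\le1/(1+c)$. Hence
\[
\overline b_c-1\ge\frac{c}{(1-c)(1+\sqrt{1+c})}>\frac c{2-c},
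\]
because $(1-c)\sqrt{1+c}<1$. If $c>\sqrt3-1$, we use $\overline b_c-1\ge s/2$ instead. The inequality $s/2>c/(2-c)$ is equivalent to $c^2+2c-2>0$. So (\ref{goal}) holds in both cases.

(ii) Let $\alpha\to0$ with $0<c\le\ell\alpha^2$. Then $c/\alpha\to0$, so $c\notin Z$ by Theorem \ref{T1} (iii). Moreover $\kappa s\to0$ and $\|b_c-1\|_{L^\infty}\to0$. Let $\phi$ be a normalized maximizer of $J_c$. The function $\tilde c\mapsto J_{\tilde c}(\phi)$ touches $F$ from below at $c$, so
\[
\sigma(c)=\frac{2c\gamma^2}{\alpha^2F(c)}\int\frac{p}{(1+\kappa sp)^2}\bigl|\widehat{|\phi|^2}\bigr|^2d\xi .
\]
By Corollary \ref{comp2}, $\phi$ tends to the radial function $R/\|R\|_{H^1}$ up to phases and translations. The integral therefore tends to $F(0)/2$. Thus $\sigma(c)=c\alpha^{-2}(1+o(1))$ uniformly in $c$, and $\sigma(c)<1$ for small $\alpha$. Proposition \ref{dich} (ii) and Theorem \ref{T2} (ii) finish the proof.
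\end{proof}

\subsection{Stability for nearly equal propagation speeds}

\begin{lemma}\label{conc}
Let $d\in\{2,3\}$ and $0<c_1<c_*$. If $h$ is not concave on $[c_1,c_*)$, then $h''(c)>0$ for some $c\in(c_1,c_*)\setminus Z$.
\end{lemma}

\begin{proof}
Otherwise the continuous function $h$ is concave on each component of $(c_1,c_*)\setminus Z$. Let $c_0\in Z\cap(c_1,c_*)$, and let $\phi$ maximize $J_{c_0}$. The smooth function $\tilde h(c):=\sqrt{1-c^2}/(2J_c(\phi))$ satisfies $\tilde h\ge h$, with equality at $c_0$. Hence
\[
h'(c_0+)\le\tilde h'(c_0)\le h'(c_0-).
\]
Since $Z$ is discrete, $h$ is concave on $[c_1,c_*)$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Since $\mu$ is even in $\omega$, we have $D(0,c)=-\partial_\omega^2\mu(0,c)\,h''(c)$, which has the sign of $h''(c)$. The conditions $c\notin Z$ and $D>0$ are open. By Theorem \ref{T2} (i) and Lemma \ref{conc}, it suffices to prove that $h$ is not concave on $[1/2,c_*)$.

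Suppose that it is. From (\ref{bounds}) and $\alpha\ge0.997$,
\[
\frac{h(1/2)}{h(0)}\ge\frac{\sqrt3}2\Bigl(1-\frac1{4\alpha^2}\Bigr)>0.648 .
\]
Since $h>0$ and $c_*\le1$, concavity gives
\begin{equation}\label{lower}
\frac{h(0.99)}{h(0)}\ge\frac{c_*-0.99}{c_*-1/2}\cdot\frac{h(1/2)}{h(0)}>1.296\,(c_*-0.99).
\end{equation}
At $c=0.99$ we have $\sqrt{1-c^2}<0.1411$ and $49.2<s<49.3$. By (\ref{bounds}),
\begin{equation}\label{upper}
\frac{h(0.99)}{h(0)}<\frac{0.1411}{\overline b_{0.99}}.
\end{equation}

Assume first that $0.997\le\alpha\le1$. Then $b_c\ge1+sp$, so $\overline b_{0.99}\ge1+s/d>17$. The right side of (\ref{upper}) is less than $0.0084$, while that of (\ref{lower}) exceeds $0.009$. This is a contradiction.

Assume next that $1\le\alpha\le1.01$. Then $0\le\kappa s<1$ and $s/\alpha^2>48$. The spherical average of $p/(1+p)$ is $1-\pi/4$ for $d=3$ and $1-1/\sqrt2$ for $d=2$, and both exceed $0.21$. Hence $\overline b_{0.99}>11$. The right side of (\ref{upper}) is less than $0.0129$, while that of (\ref{lower}) equals $0.01296$. This is again a contradiction.

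Finally, let $\alpha=1$. Then $\overline b_c=1+s/d$, and (\ref{bounds}) gives $h(c)=O((1-c)^{3/2})$ as $c\to1$. A positive concave function on $[c_1,1)$ is bounded below by a positive multiple of $1-c$. So $h$ is not concave on any such interval, and Lemma \ref{conc} gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} B. Buffoni and J. Toland, {\it Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.

\bibitem{Chen} L. Chen, {\it Orbital stability of solitary waves for the Klein--Gordon--Zakharov equations}, Acta Math. Appl. Sinica (English Ser.) {\bf 15} (1999), 54--64.

\bibitem{Cip} R. Cipolatti, {\it On the existence of standing waves for a Davey--Stewartson system}, Comm. Partial Differential Equations {\bf 17} (1992), 967--988.

\bibitem{CO} M. Colin and M. Ohta, {\it Stability of solitary waves for derivative nonlinear Schr\"odinger equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 23} (2006), 753--764.

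\bibitem{DM} L. van den Dries and C. Miller, {\it Geometric categories and o-minimal structures}, Duke Math. J. {\bf 84} (1996), 497--540.

\bibitem{FJL} J. Fr\"ohlich, B. L. G. Jonsson and E. Lenzmann, {\it Boson stars as solitary waves}, Comm. Math. Phys. {\bf 274} (2007), 1--30.

\bibitem{FHI} N. Fukaya, M. Hayashi and T. Inui, {\it Traveling waves for a nonlinear Schr\"odinger system with quadratic interaction}, Math. Ann. {\bf 388} (2024), 1357--1378.

\bibitem{GGZ} Z. Gan, B. Guo and J. Zhang, {\it Instability of standing wave, global existence and blowup for the Klein--Gordon--Zakharov system with different-degree nonlinearities}, J. Differential Equations {\bf 246} (2009), 4097--4128.

\bibitem{GR} J. M. Gon\c calves Ribeiro, {\it Instability of symmetric stationary states for some nonlinear Schr\"odinger equations with an external magnetic field}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 54} (1991), 403--433.

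\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, {\it Stability theory of solitary waves in the presence of symmetry, I and II}, J. Funct. Anal. {\bf 74} (1987), 160--197, and {\bf 94} (1990), 308--348.

\bibitem{GNW} Z. Guo, K. Nakanishi and S. Wang, {\it Global dynamics below the ground state energy for the Klein--Gordon--Zakharov system in the 3D radial case}, Comm. Partial Differential Equations {\bf 39} (2014), 1158--1184.

\bibitem{HI} H. Hirayama and M. Ikeda, {\it Variational problems for the system of nonlinear Schr\"odinger equations with derivative nonlinearities}, arXiv preprint (2023).

\bibitem{Kwong} M. K. Kwong, {\it Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. {\bf 105} (1989), 243--266.

\bibitem{Lieb} E. H. Lieb, {\it On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. {\bf 74} (1983), 441--448.

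\bibitem{MN} N. Masmoudi and K. Nakanishi, {\it From the Klein--Gordon--Zakharov system to the nonlinear Schr\"odinger equation}, J. Hyperbolic Differ. Equ. {\bf 2} (2005), 975--1008.

\bibitem{OT} M. Ohta and G. Todorova, {\it Strong instability of standing waves for the nonlinear Klein--Gordon equation and the Klein--Gordon--Zakharov system}, SIAM J. Math. Anal. {\bf 38} (2007), 1912--1931.

\bibitem{OTT} T. Ozawa, K. Tsutaya and Y. Tsutsumi, {\it Well-posedness in energy space for the Cauchy problem of the Klein--Gordon--Zakharov equations with different propagation speeds in three space dimensions}, Math. Ann. {\bf 313} (1999), 127--140.

\bibitem{Shatah} J. Shatah, {\it Stable standing waves of nonlinear Klein--Gordon equations}, Comm. Math. Phys. {\bf 91} (1983), 313--327.

\bibitem{SS} J. Shatah and W. Strauss, {\it Instability of nonlinear bound states}, Comm. Math. Phys. {\bf 100} (1985), 173--190.

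\bibitem{Simon} L. Simon, {\it Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. {\bf 118} (1983), 525--571.

\bibitem{Wein} M. I. Weinstein, {\it Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. {\bf 16} (1985), 472--491.

\end{thebibliography}
\end{document}
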